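# Electric gluon condensate from the curvature of the Polyakov loop potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the relation between the electric gluon condensate and the Polyakov loop potential in SU($N$) Hamiltonian lattice gauge theory. For every $N$, coupling and temperature, the mean square electric field of a link equals $5/36$ of the mean curvature of the single-site potential, plus a nonnegative remainder. The constant is optimal. We bound the remainder uniformly in the volume and show that it is negligible at large $N$ and strong coupling, on both sides of the deconfinement transition. For SU(3) we obtain two-sided bounds and an inequality involving the Polyakov loop alone. No fitted parameter, running coupling or equation of state enters.

## I. Introduction

Deconfinement in a pure gauge theory shows up in two different observables. The Polyakov loop (PL) acquires an expectation value, and the electric part of the gluon condensate falls sharply while the magnetic part changes little [1,2].

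The standard route to the thermal condensate is the trace anomaly [3]. Together with the traceless part of the energy-momentum tensor, it gives the electric and magnetic parts in terms of the energy density and pressure [4]. The equation of state must be supplied by simulations or by a model, such as the recent dilaton description of Ref. [5].

Carlomagno and Rojas [6] proposed to obtain the electric part directly from a PL potential $\mathcal U$,

$$
\langle G^2\rangle_{T,E}=-\frac4\pi\,\alpha_s^2\Big(\frac{\partial\alpha_s}{\partial T}\Big)^{-1}\frac{\partial\,\mathcal U}{\partial T}. \tag{1}
$$

This estimate postulates that the PL carries all the thermal energy. It also trades a derivative in $\alpha_s$ for one in $T$, which is valid only if $\mathcal U$ depends on $T$ through $\alpha_s$ alone. Moreover, it changes when a function of $T$ is added to $\mathcal U$, although such a term has no effect on the PL.

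The closest first-principles results concern the lattice theory. Polyakov and Susskind found deconfinement at strong coupling [7], and Borgs and Seiler proved it using reflection positivity [8]. At $N=\infty$ and without the magnetic term, Zarembo reduced the theory to collective field equations for the PL eigenvalues [9] (see also the review [10]). We know of no relation with a controlled error between the condensate and the PL potential at finite $N$ or with the magnetic term present.

Here we prove such a relation. With $V$ the single-site PL potential, the electric field of a link obeys

$$
\langle E^2\rangle=\frac5{36}\langle\nabla^2V\rangle+\mathcal R,\qquad \mathcal R\ge0, \tag{2}
$$

and we give explicit upper bounds on $\mathcal R$. Only the shape of the potential at one temperature is needed.

Section II defines the potential and relates its curvature to the PL eigenvalues. Section III derives Eq. (2) and estimates the remainder. The resulting bounds are given in Sec. IV, and Sec. V discusses their scope.

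## II. Polyakov Loop

We use the Kogut–Susskind Hamiltonian [11] for SU($N$) on the cube $\{-L,\dots,L\}^3$, with $L\ge1$ and spacing $a$:

$$
H=\frac{g^2}{2a}\hat H,\qquad \hat H=\sum_\ell E_\ell^2+M,\qquad M=\kappa\sum_P\big(N-\mathrm{Re\,tr}\,U_P\big). \tag{3}
$$

Here $E_\ell=-i\nabla_\ell$, where $\nabla^c_\ell$ generates $U_\ell\to e^{irY^c}U_\ell$ and $\mathrm{tr}\,Y^bY^c=\delta^{bc}/2$. Squares and dot products are sums over color components. The physical value of $\kappa$ is $4/g^4$, but the proofs hold for any $\kappa\ge0$. We write

$$
\tau=\frac{g^2}{2aT},\qquad \lambda=g^2N,\qquad \hat T=\frac1{N\tau}=\frac{2aT}{\lambda}.
$$

Gauss's law at a site $x$ is imposed by averaging over a gauge transformation $W_x$, which is the Polyakov line at $x$. We impose it either at all sites or at all interior sites. The second choice fixes $W_x=1$ on the boundary and selects a center sector. All results hold for both choices, with constants independent of $L$.

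The six links at the origin are oriented outwards and labeled $\ell=1,\dots,6$. Let $\hat W$ be the operator that replaces each of them by $WU_\ell$ in a wave function, and let $\Pi$ be the product of the Gauss projectors at the other sites. Relative to the Haar measure, the Polyakov line at the origin has the probability density

$$
e^{-V(W)}=Z^{-1}\,\mathrm{Tr}\big[e^{-\tau\hat H}\,\hat W\,\Pi\big], \tag{4}
$$

where $Z$ is the partition function. This is a smooth positive class function, because the kernel of $e^{-\tau\hat H}$ is smooth and positive.

Thus $V$ is the exact single-site PL potential in units of $T/a^3$, without the Haar term that appears as a logarithm in the usual models [12]. Potentials of this kind have been measured in simulations [13]. The order parameter is $\Phi=\langle\mathrm{tr}\,W\rangle/N$. Every character satisfies $\langle\chi_R\rangle\ge0$, since $\int dW\chi_R(W)\hat W$ is a positive multiple of a projector commuting with $\hat H$.

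Integration by parts on the group gives

$$
\langle\nabla f\cdot\nabla V\rangle=\langle\nabla^2f\rangle \tag{5}
$$

for any smooth $f$. The mean curvature of the potential is therefore the Fisher information of the distribution (4),

$$
I\equiv\langle\nabla^2V\rangle=\langle|\nabla V|^2\rangle,\qquad \hat I\equiv I/N^3. \tag{6}
$$

If $V=-\sum_Rv_R\chi_R$, then $I=\sum_RC_Rv_R\langle\chi_R\rangle$, with $C_R$ the quadratic Casimir.

Let $e^{i\theta_i}$ be the eigenvalues of $W$, and set $\theta_{ij}=\theta_i-\theta_j$. On class functions,

$$
\nabla^2=\nabla_C^2+\frac12\sum_{i<j}\cot\frac{\theta_{ij}}2\,(\partial_i-\partial_j), \tag{7}
$$

where $\nabla_C^2$ is the flat Laplacian on the Cartan torus.

To compare $I$ with the eigenvalue density, fix $\epsilon>0$ and define

$$
q=e^{-\epsilon},\qquad z_k=\mathrm{tr}\,W^k,\qquad s_k=q^{|k|/2}\frac{z_k}N,\qquad \sigma(\theta)=\sum_{k\in\mathbb Z}s_ke^{-ik\theta}.
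$$

The function $\sigma\ge0$ is the eigenvalue density smoothed with a Poisson kernel. A bar denotes the average over $\theta$, so that $\overline\sigma=1$. We set

$$
J=\frac{N^3}6\big\langle\overline{\sigma^3}-1\big\rangle,\qquad \delta=N\sum_{k\ge1}kq^k\le\frac N{\epsilon^2}. \tag{8}
$$

At $N=\infty$ this cubic moment is familiar from collective field theory [14] and as the free Fisher information [15]. We need an inequality between $I$ and $J$ at finite $N$. For this purpose take

$$
\Psi=-\sum_{k\ge1}\frac{q^k}k|z_k|^2,\qquad \partial_i\Psi=\sum_jQ(\theta_{ij}),\qquad Q(\theta)=2\sum_{k\ge1}q^k\sin k\theta, \tag{9}
$$

and abbreviate

$$
[\alpha_k;\beta_{mn}]=\sum_{k\ge1}\alpha_k|s_k|^2+\mathrm{Re}\sum_{m,n\ge1}\beta_{mn}\,s_ms_ns^*_{m+n}.
$$

In this notation $\overline{\sigma^3}-1=6\,[1;1]$. The Fierz identity gives $\nabla^2|z_k|^2=k^2N-k\,\mathrm{Re}\sum_{m=1}^kz_mz_{k-m}z_k^*$, and hence

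$$
\nabla^2\Psi=N^3[1;1]-\delta,\qquad \langle\nabla^2\Psi\rangle=J-\delta. \tag{10}
$$

Writing $\partial_i\Psi=2\,\mathrm{Im}\,h_i$ with $h_i=\sum_{k\ge1}q^kz_k^*e^{ik\theta_i}$, we also find

$$
|\nabla\Psi|^2=\sum_i\big(|h_i|^2-\mathrm{Re}\,h_i^2\big)=N^3\,[q^k;\,q^m+q^n-1].
$$

Let $\sigma_1$ and $\sigma_2$ be the further Poisson smoothings of $\sigma$ with coefficients $q^{|k|/2}s_k$ and $q^{|k|}s_k$. Then

$$
\overline{\sigma_1^3}-1=6\,[q^k;\,q^{m+n}],\qquad \overline{\sigma^2\sigma_2}-1=2\,[1+2q^k;\,q^m+q^n+q^{m+n}].
$$

Now $3\sigma^2\sigma_2\le2\sigma^3+\sigma_2^3$ pointwise, and $\overline{\sigma_2^3}\le\overline{\sigma_1^3}$ by Jensen's inequality. Therefore

$$
|\nabla\Psi|^2=\frac{N^3}6\Big(3\overline{\sigma^2\sigma_2}-\overline{\sigma_1^3}-\overline{\sigma^3}-1\Big)\le\frac{N^3}6\big(\overline{\sigma^3}-1\big).
$$

Expanding $\langle|\nabla V-\nabla\Psi|^2\rangle\ge0$ with Eqs. (5) and (10), we obtain

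$$
I\ge J-2\delta. \tag{11}
$$

## III. Gluon Condensate

With $G_{\mu\nu}G^{\mu\nu}=2(\mathbf B^2-\mathbf E^2)$ and $g^2=4\pi\alpha_s$, the condensate at the origin is

$$
\langle G^2\rangle\equiv\Big\langle\frac{\alpha_s}\pi G^c_{\mu\nu}G^{c\,\mu\nu}\Big\rangle=\frac{24\alpha_s^2}{a^4}\Big(\kappa N\mathcal B-\langle E^2\rangle\Big). \tag{12}
$$

Here $\langle E^2\rangle$ refers to any of the six links, and $\mathcal B=1-\langle\mathrm{Re\,tr}\,U_P\rangle/N$ to any plaquette at the origin. Cubic symmetry makes the choice irrelevant. Gauss's law, $\sum_\ell E_\ell=0$, gives

$$
6\langle E^2\rangle=-\sum_{\ell\ne\ell'}\langle E_\ell\cdot E_{\ell'}\rangle. \tag{13}
$$

We evaluate the right side at fixed $W$.

The trace in Eq. (4) is a Feynman–Kac integral over paths $U(t)$, $0\le t\le\tau$, that close up to the gauge transformation $\{W_x\}$. Define the real Euclidean electric field $\xi$ by $\dot U=2i\xi U$. The weight is then $\exp[-\int dt\,(\sum_{\rm links}\xi^2+M)]$, where the kinetic factor stands for Brownian motion on the group. We denote averages at fixed $W$ by $\langle\cdot\rangle_W$, and write $\xi_\ell(u)=\int_0^\tau u\cdot\xi_\ell\,dt$.

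Add real sources through $\hat H\to\hat H-\sum_\ell\eta_\ell(t)\cdot\nabla_\ell$, with earlier times ordered to the left, and call the resulting trace $Z_W[\eta]$. The sources are drifts of the Brownian motions, so the Cameron–Martin formula gives

$$
\frac{Z_W[\eta]}{Z_W[0]}=\Big\langle\exp\sum_\ell\Big(\xi_\ell(\eta_\ell)-\frac14\int_0^\tau\eta_\ell^2\,dt\Big)\Big\rangle_W. \tag{14}
$$

A source $\eta$ common to the six links couples to the Gauss generator, which commutes with $\hat H$. It only changes the Polyakov line:

$$
Z_W[\eta]=Z\,e^{-V(W\gamma(\tau))},\qquad \dot\gamma=i\eta\gamma,\quad\gamma(0)=1. \tag{15}
$$

At first order this gives $\sum_\ell\langle\xi_\ell(t)\rangle_W=-\nabla V$. The six terms are equal by cubic symmetry, so

$$
\langle\xi_\ell(t)\rangle_W=-\tfrac16\nabla V. \tag{16}
$$

Next we use reflection positivity [16], including diagonal reflections [17]. Any two distinct links $\ell,\ell'$ at the origin are exchanged by reflection in a coordinate or diagonal plane through the origin. No link crosses this plane.

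Fix the links and Polyakov lines lying in the plane. The two halves are then mirror images, coupled only by the plaquettes that a diagonal plane cuts through two corners. Each such plaquette contributes a constant times $\exp(\kappa\int dt\,\mathrm{Re\,tr}\,\Gamma\Gamma'^\dagger)$, where $\Gamma$ is a product of two links and $\Gamma'$ is its mirror image. This is the exponential of a scalar product, and hence a positive semidefinite kernel.

It follows that $Z_W$, with sources $\eta$ on $\ell$ and $\eta'$ on $\ell'$, is a positive semidefinite kernel $K(\eta,\eta')$. Expanding $K(ru,0)K(0,ru)\le K(ru,ru)K(0,0)$ to order $r^2$ gives

$$
\mathrm{Cov}_W\big(\xi_\ell(u),\xi_{\ell'}(u)\big)\ge0\qquad\text{for all }u. \tag{17}
$$

For $\ell\ne\ell'$, Eq. (14) identifies $\langle\xi_\ell(t)\xi_{\ell'}(t')\rangle_W$ with the time-ordered correlator of $\nabla_\ell$ and $\nabla_{\ell'}$. It is continuous at $t=t'$, since these operators commute. There its color trace, averaged over $W$, is $-\langle E_\ell\cdot E_{\ell'}\rangle$.

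The covariance in Eq. (17) is thus a positive operator with a continuous kernel. By Mercer's theorem, its trace is the integral of its diagonal. Let $u$ run over an orthonormal basis of Lie algebra valued functions on $[0,\tau]$, and define

$$
A_u=\sum_{\ell\ne\ell'}\mathrm{Cov}_W\big(\xi_\ell(u),\xi_{\ell'}(u)\big),\qquad B_u=\sum_\ell\mathrm{Var}_W\,\xi_\ell(u).
$$

Equation (17) and the Schwarz inequality give $0\le A_u\le5B_u$. Each of the 30 ordered pairs in Eq. (13) receives $I/36$ from the mean values (16). Hence

$$
\boxed{\;\langle E^2\rangle=\frac5{36}\,I+\mathcal R,\qquad \mathcal R=\frac1{6\tau}\Big\langle\sum_uA_u\Big\rangle\ge0\;} \tag{18}
$$

which is Eq. (2).

To estimate $\mathcal R$, take $\eta=ru$ in Eq. (15) and compare with Eq. (14) at order $r^2$:

$$
A_u+B_u=3-\partial_r^2V\big(W\gamma(\tau)\big)\big|_{r=0}. \tag{19}
$$

The left side is a variance. Choosing $u=Y^c/\sqrt\tau$ and summing over $c$ therefore gives $\tau\nabla^2V\le3(N^2-1)$, so that

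$$
\hat I\le3\hat T. \tag{20}
$$

By gauge invariance we may take $W$ diagonal, and its eigenvalues are distinct with probability one. We choose the basis of modes obeying $Wu(\tau)W^{-1}=u(0)$. There are two kinds:

- Cartan generators times real Fourier modes, with frequencies $\omega=2\pi n/\tau$.
- For each $i<j$ and $n\in\mathbb Z$, two modes with $u_{ij}=u_{ji}^*=c\,e^{-i\omega t}$. Here $\omega=(\theta_{ij}+2\pi n)/\tau$, and $2\sqrt\tau\,c$ equals $1$ or $i$.

The eigenphases of $W\gamma(\tau)$ are $\tau$ times the eigenvalues of $i\partial_t+ru$, acting on vectors with $Wv(\tau)=v(0)$. An off-diagonal mode couples pairs of levels separated by $\omega$, with matrix element $rc$. Second order perturbation theory then shifts $\theta_i$ by $r^2/(4\omega)$ and $\theta_j$ by the opposite amount. For these modes

$$
\partial_r^2V=\frac{(\partial_i-\partial_j)V}{2\omega}. \tag{21}
$$

The constant Cartan modes together give $\tau\nabla_C^2V$. The other Cartan modes leave $W\gamma(\tau)$ unchanged.

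We separate slow from fast modes with the weight $w_u=\epsilon^2/(\epsilon^2+\tau^2\omega^2)$. With $y_n=\theta+2\pi n$, the frequency sums are

$$
\sum_n\frac{\epsilon^2}{\epsilon^2+y_n^2}=\frac\epsilon2\sum_{k\in\mathbb Z}q^{|k|}e^{ik\theta},\qquad
\sum_n\frac{\epsilon^2}{y_n(\epsilon^2+y_n^2)}=\frac12\Big(\cot\frac\theta2-Q(\theta)\Big).
$$

The first gives $\sum_uw_u\le\epsilon N^2\overline{\sigma^2}/2$. The second, with Eqs. (7), (9) and (21), gives

$$
\frac1\tau\sum_uw_u\,\partial_r^2V=\nabla^2V-\nabla\Psi\cdot\nabla V.
$$

We average over $W$ using Eqs. (5) and (10). The total slow variance then satisfies

$$
0\le X\equiv\frac1\tau\Big\langle\sum_uw_u(A_u+B_u)\Big\rangle\le\frac{3\epsilon N^2}{2\tau}\big\langle\overline{\sigma^2}\big\rangle-I+J-\delta. \tag{22}
$$

By Eq. (11), the last three terms add up to at most $\delta$. The Schwarz inequality and Eq. (11) also give

$$
\big\langle\overline{\sigma^2}\big\rangle^2\le\big\langle\overline{\sigma^3}\big\rangle\le1+6\hat I+\frac{12}{N^2\epsilon^2}.
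$$

We arrive at a bound that holds for every $\kappa$:

$$
\frac X{N^3}\le x\equiv\frac32\,\epsilon\hat T\sqrt{1+6\hat I}+\frac{3\sqrt3\,\hat T}N+\frac1{N^2\epsilon^2}. \tag{23}
$$

The fast modes are controlled by the magnetic force $F_\ell=\nabla_\ell M$. For $\omega\ne0$, let $\tilde u$ be the partner of $u$ with the same frequency, with its sign chosen so that $d\tilde u/dt=\omega u$.

The change of variables $U_\ell\to e^{ir\tilde u(t)}U_\ell$ on one link preserves the boundary condition. To first order it changes the action by $r[\omega\,\xi_\ell(u)+F_\ell(\tilde u)]$. This combination is therefore uncorrelated with any function of the other links. Gauge invariance of $M$ gives $\sum_\ell F_\ell=0$, so

$$
\omega A_u=-\sum_{\ell\ne\ell'}\mathrm{Cov}_W\big(F_\ell(\tilde u),\xi_{\ell'}(u)\big)=\sum_\ell\mathrm{Cov}_W\big(F_\ell(\tilde u),\xi_\ell(u)\big).
$$

Since $(1-w_u)/|\omega|\le\tau\sqrt{w_u}/\epsilon$, the Schwarz and Bessel inequalities yield

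$$
\frac1\tau\Big\langle\sum_u(1-w_u)A_u\Big\rangle\le\frac\tau\epsilon\sqrt{6X\langle F^2\rangle}. \tag{24}
$$

Four plaquettes contribute to $F_\ell$. If $U_P$ has eigenphases $\varphi_i$, then $|\nabla_\ell\,\mathrm{Re\,tr}\,U_P|^2\le\frac12\sum_i\sin^2\varphi_i$. This is at most $N/2$, and also at most $N-\mathrm{Re\,tr}\,U_P$. Thus

$$
\langle F^2\rangle\le16\kappa^2N\min\big(\tfrac12,\mathcal B\big). \tag{25}
$$

## IV. Results

We begin with bounds involving the order parameter alone. Take $\phi=\mathrm{Re\,tr}\,W$ in Eq. (5). Since $\nabla^2\phi=-C_F\phi$, with $C_F=(N^2-1)/2N$, the Schwarz inequality gives

$$
I\ge\frac{(NC_F\Phi)^2}{\langle|\nabla\phi|^2\rangle}.
$$

Using $|\nabla\phi|^2\le\frac12\sum_i\sin^2\theta_i\le\frac N2(1-\phi^2/N^2)$ and Eq. (18), we find

$$
\langle E^2\rangle\ge\frac5{36}\,I\ge\frac5{18}\,NC_F^2\,\frac{\Phi^2}{1-\Phi^2}. \tag{26}
$$

For SU(3) we have $2\phi^2=1+\chi_8+\mathrm{Re}\,\chi_6+\phi$, with $C_8=3$ and $C_6=10/3$. Hence

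$$
|\nabla\phi|^2=\tfrac12\nabla^2\phi^2+C_F\phi^2=\tfrac23+\tfrac13\phi-\tfrac1{12}\chi_8-\tfrac16\mathrm{Re}\,\chi_6.
$$

The averages of the characters are nonnegative, so $\langle|\nabla\phi|^2\rangle\le\frac23+\Phi$. At every coupling and temperature, therefore,

$$
\langle E^2\rangle\ge\frac{20\,\Phi^2}{6+9\Phi}\qquad(N=3). \tag{27}
$$

We turn to upper bounds. From $A_u\le\frac56(A_u+B_u)$ and Eq. (24),

$$
6\mathcal R\le\frac56X+\frac\tau\epsilon\sqrt{6X\langle F^2\rangle}\le2X+\frac{3\tau^2\langle F^2\rangle}{2\epsilon^2}.
$$

Insert Eqs. (23) and (25) with $\kappa=4N^2/\lambda^2$, and define

$$
D=\frac{128}{\lambda^4}+\frac{4\hat T^2}{3N^2}.
$$

The terms in $\mathcal R/N^3$ that depend on $\epsilon$ are $\frac12\epsilon\hat T(1+6\hat I)^{1/2}+D/(2\epsilon\hat T)^2$. Minimizing them gives

$$
\boxed{\;0\le\frac{\mathcal R}{N^3}\le\Delta\equiv\frac34\Big[(1+6\hat I)\,D\Big]^{1/3}+\frac{\sqrt3\,\hat T}N\;} \tag{28}
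$$

By Eq. (20), $\Delta=O(\lambda^{-4/3}+N^{-2/3})$ on any bounded range of $\hat T$.

Equation (20) also shows that $I\to0$ as $T\to0$. The vacuum value of $\langle E^2\rangle$ is thus pure remainder, and by Eq. (28) it too lies between $0$ and $N^3\Delta$. Subtracting it, the thermal part of the electric condensate satisfies

$$
\boxed{\;\Big|\langle G^2\rangle_{T,E}+\frac{10}3\,\frac{\alpha_s^2}{a^4}\,\langle\nabla^2V\rangle\Big|\le\frac{24\alpha_s^2}{a^4}\,N^3\Delta\;} \tag{29}
$$

This takes the place of Eq. (1). The magnetic term in Eq. (12) obeys $0\le\kappa N\mathcal B\le8N^3/\lambda^2$. At strong coupling the same expression therefore gives the thermal part of the full condensate.

The strongly coupled theory deconfines at $\hat T$ of order one [7,9], so Eq. (29) covers both phases and the transition itself. Wherever $\Phi$ stays away from zero, Eq. (26) shows that $I$ is of order $N^3$. The relative error in Eq. (29) then vanishes as $N$ and $\lambda$ grow, in either order.

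One part of the condensate is fixed by the potential at every coupling. Keep only the slow modes in Eq. (18), and define

$$
\langle E^2\rangle_\epsilon=\frac5{36}I+\frac1{6\tau}\Big\langle\sum_uw_uA_u\Big\rangle.
$$

The second term lies between $0$ and $\frac5{36}N^3x$. Equations (11) and (22) also give $|I-J|\le2N^3x$. Hence

$$
\frac{\langle E^2\rangle_\epsilon}{N^3}=\frac5{36}\hat I+O(x)=\frac5{216}\big\langle\overline{\sigma^3}-1\big\rangle+O(x). \tag{30}
$$

Here $x\to0$ when $\epsilon\to0$ and $N\epsilon\to\infty$ at fixed $\hat T$, uniformly in $\kappa$ and $L$. At large $N$, the weight of the electric condensate at zero frequency is thus exactly a cubic form in the Polyakov loops.

For $\kappa=0$ and $N=\infty$, this cubic form can also be read off from the collective field equations of Ref. [9], if a homogeneous saddle point is assumed. Equations (28) and (30) need no saddle point, and they include finite $N$ and the magnetic term.

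In a confined phase, $\langle|z_k|^2\rangle/N^2\to0$ for every $k\ge1$, so $J/N^3\to0$ at fixed $\epsilon$. Letting $\epsilon\to0$ afterwards gives $\hat I\to0$. Within the error in Eq. (29), the condensate therefore keeps its vacuum value in that phase, and it drops by at least the amount set by Eq. (26) once $\Phi\ne0$. This is the behavior proposed in Ref. [6].

For three colors the $1/N$ terms in Eq. (28) are not small, and a different upper bound is more useful. Let $e^{-S}$ be the joint density of all the Polyakov lines, and let $\nabla_0$ act on the one at the origin. Define the mean curvature of this effective action,

$$
I_S=\langle\nabla_0^2S\rangle=\langle|\nabla_0S|^2\rangle.
$$

Since $\langle\nabla_0S\rangle_W=\nabla V$, the difference $I_S-I$ is the mean variance of the force $\nabla_0S$ at fixed $W$.

Condition on all the $W_x$ and split $A_u=A_u'+A_u''$. Here $A_u'$ contains the covariances of the conditional means of the $\xi_\ell$, and $A_u''$ contains the averaged conditional covariances. As in Eq. (15), the six conditional means add up to $-\nabla_0S$. For any six variables, the sum of the cross covariances is at most $5/6$ of the variance of the total. Therefore

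$$
\frac1\tau\Big\langle\sum_uw_uA_u'\Big\rangle\le\frac56\,(I_S-I).
$$

At fixed $\{W_x\}$ the links are independent when $\kappa=0$. For $\kappa>0$, the law of one link given all the others changes by a factor between $e^{-8\kappa N\tau}$ and $e^{8\kappa N\tau}$. The joint law of that link and the rest is then at least $e^{-16\kappa N\tau}$ times the product of its marginals.

Subtracting this multiple of the product leaves a positive measure of mass at most $16\kappa N\tau$, with marginals proportional to the original ones. By the Schwarz inequality, the correlation coefficient of two different links is at most $16\kappa N\tau$. Thus $A_u''\le80\kappa N\tau B_u$.

Now take $\epsilon=1$. Since $\overline{\sigma^2}\le\coth\frac12$, Eq. (22) gives $X\le X_0\equiv N(4N+\tau)/\tau$. Adding the fast modes through Eqs. (24) and (25),

$$
6\mathcal R\le\frac56(I_S-I)+80\kappa N\tau X_0+\kappa\tau\sqrt{48NX_0}.
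$$

Because $X_0\ge N\ge2$, the last two terms add up to at most $84\kappa N\tau X_0$. For every $N$, including $N=3$, we conclude that

$$
\boxed{\;\frac5{36}\langle\nabla^2V\rangle\le\langle E^2\rangle\le\frac5{36}\langle\nabla_0^2S\rangle+14\kappa N^2(4N+\tau)\;} \tag{31}
$$

The last term is $O(g^{-4})$ at fixed $\tau$. The remaining gap measures the fluctuation of the force exerted by the other Polyakov lines, which is what mean field PL models neglect.

We close with an exactly solvable check. Take $L=1$ and $\kappa=0$, with $W_x=1$ on the boundary. Then $e^{-V}\propto K_\tau(W)^6$, where $K_\tau$ is the heat kernel on the group. The heat equation and one integration by parts give

$$
\langle E^2\rangle=-\frac{\int K_\tau^5\,\nabla^2K_\tau}{\int K_\tau^6}=5\,\big\langle|\nabla\ln K_\tau|^2\big\rangle=\frac5{36}\,I.
$$

So $\mathcal R=0$ here for all $N$ and $T$. The constant $5/36$ cannot be increased in a bound valid for all volumes and all $\kappa\ge0$.

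## V. Summary and conclusions

Gauss's law and reflection positivity split the electric gluon condensate into a universal multiple of the mean curvature of the PL potential and a remainder of definite sign, Eq. (18). This holds for every number of colors, coupling and temperature. It does not depend on the additive normalization of the potential.

The remainder is bounded explicitly in Eq. (28). At large $N$ and strong coupling, this turns the hypothesis of Ref. [6] into the controlled formula (29). The zero-frequency part obeys the corresponding large-$N$ formula at every coupling, Eq. (30). For SU(3), Eqs. (27) and (31) bound the condensate in terms of Polyakov line data alone.

These are statements about bare quantities at finite lattice spacing. They remain true at weak coupling, but there the remainder contains the zero-point energy of the transverse gluons, and our upper bounds do not resolve its thermal part. We therefore do not obtain the continuum SU(3) curve, for which the equation of state [1,4] is still needed.
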